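\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathsf E}

\begin{document}

\title{Measuring the Angular Momentum of Gravitational Waves:\\
Optimal Interferometers and the Quantum Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A merging binary radiates a large angular momentum, and it has been proposed that
this could be read directly from the beam structure of the wave at a detector.
We solve this measurement problem in linearized general relativity, without the
paraxial approximation, for arbitrary radiation with multipoles $\ell\le L$.
The radiation is expanded in exact outgoing Laguerre beams, each of which is
suppressed to a definite order at the observer. We show that $2(L-1)(L+3)$
interferometers with fixed arms determine the whole angular momentum vector, and
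that fewer do not. For a network of radius $D$ at distance $r$, the least
worst-case error grows as $(r/D)^{2L}$. We find its leading constant and a
fixed-arm network of rings that attains it. Varying the arm lengths gains nothing.
We then find the quantum limit for any experiment in a spacetime region of radius
$R$. For $N$ emitted gravitons it is an explicit constant times
$\hbar\sqrt N(2r/R)^{2L+1}$, and it too is attained. For a source like GW150914,
even general $\ell=2$ radiation requires a region tens of light years in size.
\end{abstract}

\maketitle

\section{Introduction}

The black hole merger GW150914 radiated about $3M_\odot c^2$, mostly near $150$ Hz,
from a distance of about $410$ Mpc \cite{LIGO}. A circular binary emits $2\hbar$
per quadrupole graviton, so the graviton number and the angular momentum lost were
roughly
\begin{equation}
N\sim5\times10^{78},\qquad J\sim2\hbar N\sim10^{45}\ {\rm J\,s}.
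\end{equation}
At present such a loss is inferred by fitting a model of the source. A direct
measurement would test the model, and would apply to sources for which none exists.

Baral, Ray, Koley and Majumdar \cite{BRKM} proposed a way to make one. Following
the optical theory \cite{Allen}, they expanded the wave in paraxial
Laguerre-Gaussian beams and suggested recording the signal as a function of the
arm length of an interferometer. They gave no reconstruction formula or error
estimate. They also left open the extension beyond the paraxial approximation,
and the question whether fixed arms can suffice.

Exact linearized beams with angular momentum are known \cite{BB,KZ}, but they are
source-free solutions and do not settle what a distant observer can learn. The
electromagnetic problem has been discussed for antenna arrays and telescopes
\cite{Then,Elias}, where the difficulty of intercepting only part of a beam was
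recognized. More recently, ideal arrays of tidal sensors have been studied
\cite{Camera}, as has the small overlap of a detector with the spherical modes of
a distant source \cite{Miyauchi}. Hierarchies of powers of a small size are
familiar from aperture eigenvalues \cite{Slepian} and from quantum limits on the
moments of an unresolved object \cite{Tsang}. Estimation within a bounded region
of a quantum field is treated in Ref.~\cite{Frob}. To our knowledge, the precision
with which radiated angular momentum can be measured has not been determined.

In this paper we determine it. The position of the source is taken as known. Its
radiation may be any superposition of mass and current multipoles with
$2\le\ell\le L$. Consider the component of angular momentum along a unit vector
$\bm d$ at an angle $\vartheta$ to the line of sight, and put
\begin{equation}\label{K}
K^2=4\cos^2\vartheta+\Big(\frac L4+\frac1L\Big)\sin^2\vartheta,\qquad
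\tau_L=\min_q\max_{0\le\mu\le1}|\mu^2q(\mu)|,
\end{equation}
where $q$ runs over monic polynomials of degree $L-2$. Thus $\tau_2=1$.
By the \emph{optimal error} we mean the root-mean-square error for the worst
source, minimized over all allowed measurements and all estimators, biased or not.

For Michelson networks within a ball of radius $D$, with signal-to-noise ratio
$\rho$, the optimal error of the angular momentum per graviton, in units of
$\hbar$, is
\begin{equation}\label{main1}
\delta j=\frac{2K}{\sqrt{2L+1}\;\tau_L\,\rho}
\Big(\frac{2r}{D}\Big)^{2L}\,[1+o(1)].
\end{equation}
For arbitrary quantum experiments within a causal diamond of radius $R$, and
pulses of mean graviton number at most $N$, the optimal error is
\begin{equation}\label{main2}
\delta J=\hbar\sqrt N\;K\binom{2L}{L-2}\Big(\frac{2r}{R}\Big)^{2L+1}\,[1+o(1)].
\end{equation}
These laws hold at fixed $L$ when the detector is large compared with the
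wavelength (and the pulse), small compared with $r$, and sensitive enough for the
relative error to be small. No condition is placed on its Fresnel number.
Precise definitions accompany the proofs.

We first construct the beams. We then derive the response of interferometers,
give the optimal detection scheme, and prove the quantum limit. From here on
$c=\hbar=1$.

\section{Outgoing Gravitational Wave Beams}

Place the source at the origin. Outside it, the linearized field of frequency
$k>0$ can be put in transverse traceless (TT) gauge. It is fixed by its radiation
pattern $H_{ij}(\bm n)$, a symmetric traceless tensor tangent to the unit sphere.
We use the inner product $\langle H,H'\rangle=\int\bar H_{ij}H'_{ij}\,d\Omega$.
Let $V$ be the space of patterns with $2\le\ell\le L$. Its complex dimension is
$2(L-1)(L+3)$, and each of its elements is radiated by some bounded conserved
source \cite{Thorne}.

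The Cartesian components of $H\in V$ are polynomials in $\bm n$. As in the
electromagnetic case \cite{DW}, the field at finite distance is therefore
\begin{equation}\label{U}
h={\rm Re}\big(e^{-ikt}\,\U_k[H]\big),\qquad
\U_k[H](\bm x)=H\Big(\frac{\nabla}{ik}\Big)\frac{e^{ik|\bm x|}}{|\bm x|}.
\end{equation}
Indeed $(\nabla/ik)^2=1$ on the spherical wave, so every identity obeyed by $H$
on the sphere passes to $\U_k[H]$. In particular $\U_k[H]$ is an exact TT solution
of the Helmholtz equation for $\bm x\ne0$. It is outgoing and has pattern $H$.
The radiated power and angular momentum flux are \cite{Thorne,Maggiore}
\begin{equation}\label{flux}
P=\frac{k^2}{64\pi G}\|H\|^2,\qquad
\frac{d\bm J}{dt}=\frac{k}{64\pi G}\langle H,\mathbf JH\rangle ,
\end{equation}
where $\mathbf J$ generates rotations on $V$. We write $J_d=\bm d\cdot\mathbf J$.

Let the observer be at $r\hat{\bm z}$. Define $s=\sin^2(\theta/2)$ and
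$\bm e_\sigma=(\hat{\bm\theta}+i\sigma\hat{\bm\phi})/\sqrt2$, with $\sigma=\pm1$.
The patterns in $V$ with helicity $2\sigma$ and $J_z=m$, where $|m|\le L$, are
\begin{equation}\label{pattern}
s^{\alpha/2}(1-s)^{\beta/2}\,Q(s)\,e^{im\phi}\,\bm e_\sigma\otimes\bm e_\sigma,
\qquad\alpha=|m-2\sigma|,\quad\beta=|m+2\sigma| .
\end{equation}
Here $Q$ is any polynomial of degree at most $L-\max(|m|,2)$. Choosing Jacobi
polynomials gives the spin-weighted harmonics \cite{Goldberg}. A different choice
is better suited to a small detector.

\subsection{Laguerre Beams Adapted to the Observer}

Put $\kappa=kr$. For $a=(\sigma,m,p)$, let $H_a$ be the pattern (\ref{pattern})
with
\begin{equation}\label{Lag}
Q=Q_p(s)=\frac{(-1)^pp!}{(2i\kappa)^p}\,L_p^{\alpha}(2i\kappa s)
=s^p+O(1/\kappa),
\end{equation}
where $L_p^\alpha$ is the associated Laguerre polynomial. The $H_a$ form a basis
of $V$. Their complex argument recalls Siegman's paraxial modes \cite{Siegman},
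but the fields $\U_k[H_a]$ are exact. We call $\nu_a=\alpha+2p$ the \emph{order}
of the beam.

To describe a detector of radius $D$, write
\begin{equation}
\bm x=r\hat{\bm z}+D\bm\xi,\qquad\eps=\frac D{2r},\qquad\mu=\xi_1^2+\xi_2^2,\qquad
\E_\sigma=\tfrac12(\hat{\bm x}+i\sigma\hat{\bm y})\otimes
(\hat{\bm x}+i\sigma\hat{\bm y}).
\end{equation}
The property on which the paper rests is that, for $|\bm\xi|\le2$, $kD\ge1$ and
$\eps\le1/8$,
\begin{equation}\label{normal}
\U_k[H_a]=\frac{e^{ik|\bm x|}}{|\bm x|}\;\eps^{\nu_a}
\Big[\zeta_a(\bm\xi)\,\E_\sigma+O\Big(\eps+\frac1{kD}\Big)\Big],\qquad
\zeta_a=\mu^{\nu_a/2}e^{i(m-2\sigma)\phi}.
\end{equation}
The implied constant depends only on $L$. The remainder obeys a bound of the same
form after any fixed number of derivatives $\partial_\xi$ and $k\partial_k$.
For each helicity the $\zeta_a$ are distinct monomials in $\xi_1\pm i\xi_2$.

The proof has three steps. First, let $f(\bm n)$ be a polynomial, and let
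$f_{\rm av}(s)$ be its azimuthal average, which is a polynomial in $n_z=1-2s$.
Then
\begin{equation}\label{axis}
f\Big(\frac\nabla{ik}\Big)\frac{e^{ik|\bm x|}}{|\bm x|}\bigg|_{\bm x=r\hat{\bm z}}
=\frac{e^{i\kappa}}r\int_0^\infty f_{\rm av}\Big(\frac t{2i\kappa}\Big)e^{-t}\,dt .
\end{equation}
Axial symmetry lets us replace $f$ by $f_{\rm av}$. Only $z$ derivatives then
remain, and we apply them to $e^{ikz}/z=k\int_0^\infty e^{ikz(1+iy)}dy$.

Second, for any multi-index $\gamma$, the average of $\bm n^\gamma H_{\sigma m0}$
is divisible by $s^\alpha$. To see this, use
\begin{equation}
e^{i\sigma\phi}\bm e_\sigma=(1-s)\frac{\hat{\bm x}+i\sigma\hat{\bm y}}{\sqrt2}
-\sqrt{2s(1-s)}\,e^{i\sigma\phi}\hat{\bm z}
-s\,e^{2i\sigma\phi}\frac{\hat{\bm x}-i\sigma\hat{\bm y}}{\sqrt2}.
\end{equation}
It shows that $H_{\sigma m0}$ is a sum, over $0\le j\le4$, of terms of size
$O(s^{(\alpha+j)/2})$ with azimuthal number $m_j=m-2\sigma+j\sigma$. The Fourier
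component of $\bm n^\gamma$ with number $-m_j$ is $O(s^{|m_j|/2})$, and
$|m_j|\ge\alpha-j$. The average is thus a polynomial that is $O(s^\alpha)$.

Now $H_a=Q_pH_{\sigma m0}$ and
$\partial^\gamma\U_k[H_a]=\U_k[(ik\bm n)^\gamma H_a]$. By Eq.~(\ref{axis}),
$re^{-i\kappa}\partial^\gamma\U_k[H_a](r\hat{\bm z})$ is a finite combination,
with coefficients independent of $r$, of the numbers
\[
\kappa^{-\alpha-p-j}\int_0^\infty t^{\alpha+j}L_p^\alpha(t)e^{-t}dt,\qquad j\ge0 .
\]
Those with $j<p$ vanish by orthogonality. The combination is therefore
$O(r^{-\nu_a})$ as $r\to\infty$ at fixed $k$.

Third, we make this estimate uniform. Put $\bm y=\bm x-r\hat{\bm z}$ and
$F=|\bm x|e^{-ik|\bm x|}\U_k[H_a]$. By Eqs.~(\ref{U}) and (\ref{Lag}), $F$ is a
polynomial in $\bm x/|\bm x|$, $1/k|\bm x|$ and $1/\kappa$. Hence
\begin{equation}
F=\sum_{j\ge0}\kappa^{-j}A_j(\bm y/r),
\end{equation}
a finite sum in which the functions $A_j$ are analytic in the open unit ball and
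independent of $k$ and $r$. At fixed $k$, the derivatives of
$|\bm x|e^{-ik|\bm x|}/(re^{-i\kappa})$ at $\bm y=0$ stay bounded as
$r\to\infty$. The second step therefore gives
\[
\partial^\gamma F(0)=\sum_jk^{-j}r^{-j-|\gamma|}\,\partial^\gamma A_j(0)
=O(r^{-\nu_a}).
\]
It follows that $\partial^\gamma A_j(0)=0$ whenever $j+|\gamma|<\nu_a$.
Since $\bm y/r=2\eps\bm\xi$ and $1/\kappa=2\eps/kD$, every term with $j\ge1$ is
$O(\eps^{\nu_a}/kD)$. The function $A_0$ is the pattern (\ref{pattern}) with
$Q=s^p$, evaluated at $\bm x/|\bm x|$, and its leading Taylor term is
$\eps^{\nu_a}\zeta_a\E_\sigma$. This proves Eq.~(\ref{normal}). The estimates for
derivatives follow from the same Taylor expansions.

The largest order at given $\sigma$ and $m$ is
$|m-2\sigma|+2L-2\max(|m|,2)$. Hence $\nu_a\le2L$, with equality only for
$m=-2\sigma$ and $p=L-2$. These two \emph{faintest beams} control the whole
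problem. As $\kappa\to\infty$ they tend to $\sqrt{4\pi/(2L+1)}\,v_\sigma$, where
\begin{equation}
v_\sigma=\sqrt{\frac{2L+1}{4\pi}}\;s^Le^{-2i\sigma\phi}\,
\bm e_\sigma\otimes\bm e_\sigma,\qquad\|v_\sigma\|=1 .
\end{equation}
On the scalar factor in Eq.~(\ref{pattern}), $\mathbf J^2$ acts as
$-\partial_s s(1-s)\partial_s+\alpha^2/4s+\beta^2/[4(1-s)]$. With $\alpha=4$ and
$\beta=0$ this gives
\[
\langle v_\sigma,\mathbf J^2v_\sigma\rangle
=(2L+1)\int_0^1\big[L^2(1-s)+4\big]s^{2L-1}ds=\frac L2+4+\frac2L .
\]
Since $J_zv_\sigma=-2\sigma v_\sigma$, we find $\|J_dv_\sigma\|=K$, the constant
in Eq.~(\ref{K}). Let $\Pi$ be the orthogonal projector onto the span of $v_+$ and
$v_-$. Because $J_d$ preserves helicity,
\begin{equation}\label{PiJ}
\|\Pi J_d\|=\|J_d\Pi\|=K .
\end{equation}

\section{Effect of the Beams on a Distant Detector: Limits of Detection}

All limits below have $\eps\to0$ and $kD\to\infty$ at fixed $L$.
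Both lower bounds come from one family of test patterns. For a monic polynomial
$q(\mu)=\sum_{p=0}^{L-2}q_p\mu^p$, let $w_q$ be the unit vector along
$\sum_pq_p\,\eps^{2(L-2-p)}H_{+,-2,p}$. Then $w_q\to v_+$, and Eq.~(\ref{normal})
gives
\begin{equation}\label{test}
\U_k[w_q]=\frac{e^{ik|\bm x|}}{|\bm x|}\sqrt{\frac{2L+1}{4\pi}}\;\eps^{2L}
\big[\mu^2q(\mu)\,e^{-4i\phi}\,\E_++o(1)\big]
\end{equation}
uniformly over the detector.

We also use the van Trees inequality \cite{GL}. Suppose a real parameter $\lambda$
has a prior that vanishes at the ends of its interval and has Fisher information
$\mathcal I_0$. If the data have Fisher information at most $\mathcal I$, then
every estimator of a smooth function $j(\lambda)$ has mean squared error, averaged
over the prior, at least $(\mathbb E\,j')^2/(\mathcal I+\mathcal I_0)$.

Apply this to $j=\langle H,J_dH\rangle$ on the unit ball $\|H\|\le1$. Given a unit
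vector $w$ and $0<\Delta<1$, take
\[
H=(1-\Delta)\frac{J_dw}{\|J_dw\|}+\lambda w,\qquad|\lambda|\le\Delta,
\]
with prior $\Delta^{-1}\cos^2(\pi\lambda/2\Delta)$. Then
$\mathcal I_0=\pi^2/\Delta^2$ and $\mathbb E\,j'=2(1-\Delta)\|J_dw\|$. The
worst-case error of any estimator therefore satisfies
\begin{equation}\label{vT}
(\delta j)^2\ge\frac{4(1-\Delta)^2\|J_dw\|^2}{\mathcal I+\pi^2/\Delta^2}.
\end{equation}
If $\mathcal I\to\infty$, the choice $\Delta=\mathcal I^{-1/4}$ gives
$\delta j\ge[2-o(1)]\,\|J_dw\|/\sqrt{\mathcal I}$. If $\mathcal I$ stays bounded,
the error stays of order one.

\subsection{Response of Laser-interferometer Networks}

Free test masses remain at rest in TT coordinates. Consider an arm of length $b$
that leaves $\bm x_0$ in the direction $\hat{\bm b}$. Integrating $ds^2=0$ out and
back gives the complex amplitude of the fractional change in round-trip time
\cite{Maggiore},
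\begin{equation}\label{arm}
z=\frac1{4b}\int_0^b\hat b^i\hat b^j\,\U_k[H]_{ij}(\bm x_0+l\hat{\bm b})
\big(e^{ikl}+e^{ik(2b-l)}\big)\,dl .
\end{equation}
The output of a Michelson interferometer is the difference $Z=z_1-z_2$ for two
arms of equal length. We count each setting of a variable arm length as a separate
instrument.

Varying the arms of a single interferometer need not reveal even the sign of the
angular momentum. Take the geometry of Ref.~\cite{BRKM}, with arms leaving
$r\hat{\bm z}$ along $\hat{\bm x}$ and $\hat{\bm y}$. Let $H^{(+)}$ and
$H^{(\times)}$ be the patterns of the mass quadrupoles
$\hat{\bm x}\hat{\bm x}-\hat{\bm y}\hat{\bm y}$ and
$\hat{\bm x}\hat{\bm y}+\hat{\bm y}\hat{\bm x}$. The field of $H^{(\times)}$ is odd
under both $x\to-x$ and $y\to-y$. Its $xx$ component therefore vanishes on the
first arm, and its $yy$ component on the second. The two face-on binaries
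$H^{(+)}\pm iH^{(\times)}$ radiate opposite angular momenta, yet give identical
outputs for every $b$.

Enough fixed arms do solve the problem, in any ball outside the source and for any
$k$. Suppose that every Michelson in the ball gives zero. Letting $b\to0$ shows
that the traceless tensor $\U_k[H]$ vanishes there, and analyticity gives $H=0$.
The outputs therefore span the dual of $V$. Some $2(L-1)(L+3)$ of them form a
basis, and these determine $H$ and hence Eq.~(\ref{flux}).

With fewer outputs there is an invisible pattern $w\ne0$. For $H$ and $H+w$ to
have the same angular momentum flux for all $H$, we would need $\mathbf Jw=0$,
which is impossible for $\ell\ge2$. The minimal number of interferometers is thus
exactly $2(L-1)(L+3)$.

Now let the outputs carry independent circular complex Gaussian noises of variances
$\Sigma_i^2$, and put $W=\sum_i\Sigma_i^{-2}$. Assume only that $H\in V$ and
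$\|H\|\le A$. The quantities in Eq.~(\ref{main1}) are
\begin{equation}
j=\frac{\langle H,J_dH\rangle}{A^2},\qquad\rho^2=\frac{WA^2}{8\pi r^2}.
\end{equation}
When $\|H\|=A$, $j$ is the angular momentum per graviton. The number $\rho$ is the
matched-filter signal-to-noise ratio of short, face-on, right-angled
interferometers of total weight $W$, for a circularly polarized wave with the
sky-averaged intensity. We optimize over all networks of weight $W$ whose arms lie
in $|\bm\xi|\le1$. From now on we measure $H$ in units of $A$.

Let $q_*$ attain $\tau_L$ in Eq.~(\ref{K}). For any unit vector,
$|\hat b^i\hat b^j(\E_+)_{ij}|\le1/2$. Equations~(\ref{test}) and (\ref{arm}) then
bound the output due to $w_{q_*}$, for every arm length and orientation, by
\[
|Z|\le\frac A{2r}\sqrt{\frac{2L+1}{4\pi}}\;\eps^{2L}\,[\tau_L+o(1)].
\]
The Fisher information along this pattern is $2\sum_i|Z_i|^2/\Sigma_i^2$, so
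\begin{equation}
\mathcal I\le(2L+1)\,\tau_L^2\,\rho^2\eps^{4L}\,[1+o(1)]
\end{equation}
uniformly over all networks. When $\rho\eps^{2L}\to\infty$, Eq.~(\ref{vT}) gives
the lower bound in Eq.~(\ref{main1}).

\subsection{Detection Scheme}

To attain the bound we adapt the classical optimal design for the leading
coefficient of a polynomial \cite{KW}. By Chebyshev's alternation theorem,
$\mu^2q_*(\mu)$ takes the values $\pm\tau_L$ alternately at points
$0<\mu_1<\dots<\mu_{L-1}\le1$. The coefficient of $\mu^{L-2}$ in any polynomial
$q$ of degree at most $L-2$ is
\begin{equation}\label{dd}
\sum_ng_n\,\mu_n^2\,q(\mu_n),\qquad
g_n=\mu_n^{-2}\prod_{i\ne n}(\mu_n-\mu_i)^{-1}.
\end{equation}
The $g_n$ alternate in sign, so taking $q=q_*$ gives $\tau_L\sum_n|g_n|=1$.

The network consists of $L-1$ rings of radii $D\sqrt{\mu_n}$, centred on the line
of sight and perpendicular to it. Each ring has $2L+1$ equally spaced stations.
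Each station has two right-angled Michelsons in the plane of the rings, one along
the $x$ and $y$ axes and one turned by $45^\circ$. Their arms have a fixed length
$b$ with $kb\to0$. Ring $n$ receives the weight $W_n=W\tau_L|g_n|$, shared equally
among its instruments. Shrinking the rings by the factor $1-b/D$ keeps all arms
inside the ball and does not affect the limit.

Write $H=\sum_ac_aH_a$, and multiply the outputs at each station by
$|\bm x|e^{-ik|\bm x|}/A$. By Eqs.~(\ref{normal}) and (\ref{arm}), their means are
\begin{equation}
[T_0+o(1)]\,\tilde c,\qquad\tilde c_a=\eps^{\nu_a}c_a,
\end{equation}
where $T_0$ is a fixed matrix. It is inverted in three steps.
\begin{enumerate}
\item The combination $Z_+-i\sigma Z_\times$ of the two outputs of a station
selects helicity $2\sigma$ and equals $\sum_{m,p}\tilde c_a\zeta_a$.
\item A discrete Fourier transform around each ring separates the $2L+1$ values
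of $m$.
\item For each $\sigma$ and $m$, what remains is $\mu^{\alpha/2}$ times a
polynomial of degree at most $L-2$. Its values on the $L-1$ rings determine it.
\end{enumerate}
Thus $T_0$ is injective, and so is the exact response matrix near the limit.
Weighted least squares with the exact matrix gives an unbiased Gaussian estimate
$\hat H$.

In the limit, the Fourier amplitudes on ring $n$ have independent errors of
variance $4r^2/A^2W_n$. By Eq.~(\ref{dd}), the coefficients $\tilde c_a$ of the
two faintest beams then have independent errors of variance
\[
\frac{4r^2}{A^2}\sum_n\frac{g_n^2}{W_n}=\frac{4r^2}{A^2W\tau_L^2}
=\frac1{2\pi\rho^2\tau_L^2}.
\]
All other $\tilde c_a$ have variance $O(\rho^{-2})$ and order $\nu_a<2L$. The
covariance operator of $\hat H$ is therefore
\begin{equation}
C=\frac{2\,[\Pi+o(1)]}{(2L+1)\,\tau_L^2\,\rho^2\eps^{4L}} .
\end{equation}
The estimator $\hat\jmath=\langle\hat H,J_d\hat H\rangle-{\rm tr}(J_dC)$ is
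unbiased, with variance
\begin{equation}
2\langle J_dH,CJ_dH\rangle+{\rm tr}(J_dCJ_dC)
\le\frac{4K^2+o(1)}{(2L+1)\,\tau_L^2\,\rho^2\eps^{4L}}
+O(\rho^{-4}\eps^{-8L}),
\end{equation}
where we used Eq.~(\ref{PiJ}). The last term is negligible when
$\rho\eps^{2L}\to\infty$. This completes the proof of Eq.~(\ref{main1}).

One network is optimal for every direction $\bm d$. For $L=2$ it is a regular
pentagon with two Michelsons at each vertex. Its ten instruments are also the
smallest possible number.

\subsection{Quantum Limit for an Arbitrary Detector}

We now drop all assumptions about the apparatus. Consider pulses of the
canonically normalized field $\Phi=h/\sqrt{32\pi G}$,
\begin{equation}\label{pulse}
\Phi=\int_0^\infty\frac{dk}{\sqrt{4\pi k}}\,e^{-ikt}\,\U_k[H(k)]+{\rm c.c.}
\end{equation}
Their mean graviton number is $\int\|H\|^2dk\le N$, and their angular momentum
along $\bm d$ is $\int\langle H,J_dH\rangle dk$. We take $H\in\mathcal E\otimes V$,
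where $\mathcal E$ is a fixed finite-dimensional space of smooth envelopes with
compact support in $k>0$. For the lower bound we require that $\mathcal E$ contain
$u,u/k,\dots,u/k^{L-2}$ for some unit vector $u$. This says that a waveform is
allowed together with its first $L-2$ time integrals. It is no restriction when
$L=2$.

A classical source displaces the graviton vacuum by the field (\ref{pulse}).
We allow every quantum measurement in the algebra generated by the linearized
curvature in the diamond
\begin{equation}
|\bm x-r\hat{\bm z}|+|t-r|<R .
\end{equation}
An apparatus of radius $R_0$ that runs for a time $t_0$, centred on the arrival of
the pulse, fits in such a diamond with $R=R_0+t_0/2$. In this subsection $R$
replaces $D$ in the definitions of $\eps$ and $\bm\xi$. We let $R\to\infty$ and
$\eps\to0$.

A source-free TT solution has the one-graviton wave function
$\psi=(|\nabla|^{1/2}\Phi+i|\nabla|^{-1/2}\dot\Phi)/\sqrt2$, which labels a
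coherent state. Our first task is to replace the pulse by a source-free solution
that looks the same in the diamond. To respect the constraints we cut off a
potential, as is done in shielding constructions \cite{BC}. With
$D_{ij}=\delta_{ij}\nabla^2-\partial_i\partial_j$, define
\[
(\Lambda X)_{ij}=\big(D_{ik}D_{jl}-\tfrac12D_{ij}D_{kl}\big)X_{kl}.
\]
This local operator equals $|\nabla|^4$ times the TT projector, and it acts on
$\U_k$ as $k^4$.

For a smooth real cutoff $\chi(\bm\xi)$ supported in $|\bm\xi|<2$, put
\begin{equation}
X_a[u]=\chi\,\eps^{-\nu_a-1}\int\frac{dk}{\sqrt{2\pi}}\,
u(k)\,e^{-ikr}\,\U_k[H_a].
\end{equation}
At $t=r$ take the Cauchy data
\begin{equation}\label{data}
\Phi^\chi=\tfrac1{\sqrt2}\Lambda X_a[k^{-9/2}u]+{\rm c.c.},\qquad
\dot\Phi^\chi=-\tfrac i{\sqrt2}\Lambda X_a[k^{-7/2}u]+{\rm c.c.}
\end{equation}
They are exactly TT and compactly supported. In any open set where $\chi=1$ they
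equal the data of the pulse $\eps^{-\nu_a-1}uH_a$. We extend the construction to
sums of such pulses by addition.

We claim that the wave function of these data is $X_a[u]+o(1)$ in $L^2$. For two
beams with cutoffs $\chi$ and $\chi'$, we claim also that
\begin{equation}\label{gram}
\langle X_a[u],X'_{a'}[u']\rangle\to
4\langle u,u'\rangle\,\delta_{\sigma\sigma'}
\int_{\xi_3=0}\chi\chi'\,\bar\zeta_a\zeta_{a'}\,d^2\xi .
\end{equation}
Equation~(\ref{normal}) and integration by parts in $k$ give
\[
X_a[u]=\frac2R\,\chi\,\big[\zeta_a\E_\sigma\,\tilde u(|\bm x|-r)+{\rm rem}\big],
\qquad\tilde u(y)=\int\frac{dk}{\sqrt{2\pi}}\,u(k)e^{iky}.
\]
The remainder and each of its spatial derivatives are bounded by
$o(1)\,(1+||\bm x|-r|)^{-2}$. Use $(x,y,|\bm x|-r)$ as coordinates. The Jacobian
tends to one, and $\xi_3\to0$ at fixed $|\bm x|-r$. Equation~(\ref{gram}) follows
from dominated convergence and Parseval's identity.

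A derivative that falls on $\chi$ gains a factor $1/R$. Hence, in $L^2$,
\begin{equation}\label{quasi}
(-\nabla^2)^nX_a[u]=X_a[k^{2n}u]+o(1),\qquad
\Lambda X_a[u]=X_a[k^4u]+o(1).
\end{equation}
The first relation shows that all moments of the spectral measure of $-\nabla^2$
in $X_a[u]$ converge to those of a compactly supported measure. That measure is
proportional to $|u|^2dk$, viewed as a measure in $k^2$. Polynomial approximation
on its support then gives $|\nabla|^\omega X_a[u]=X_a[k^\omega u]+o(1)$ for every
$\omega>0$. The second relation, applied to $u/k^4$, shows that the TT projector
changes $X_a[u]$ by $o(1)$.

Now insert Eq.~(\ref{data}) in the definition of $\psi$. Only the TT projector and
the positive powers $|\nabla|^{9/2}$ and $|\nabla|^{7/2}$ occur. The complex
conjugate terms cancel up to $o(1)$, and the others add to $X_a[u]+o(1)$. This
proves the claim.

For the lower bound, take the test pulse $w$ to be the unit vector along
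$u(k)\sum_pq_p\eps^{2(L-2-p)}H_{+,-2,p}$. It lies in $\mathcal E\otimes V$ by
Eq.~(\ref{Lag}), and it tends to $u\,v_+$. Choose $q$ to be the monic Jacobi
polynomial that attains \cite{Szego}
\begin{equation}\label{jac}
\min_q\int_0^1\mu^4|q(\mu)|^2d\mu=\frac1{2L+1}\binom{2L}{L-2}^{-2}.
\end{equation}
Let $\chi=1$ on the unit ball. Let it tend boundedly to the indicator of that
ball, slowly enough that the errors above still vanish. By Eq.~(\ref{gram}), the
wave function $\psi_w$ of the cut-off test pulse obeys
\begin{equation}\label{eta}
\|\psi_w\|^2=\eta\,[1+o(1)],\qquad\eta=\binom{2L}{L-2}^{-2}\eps^{4L+2}.
\end{equation}

The cut-off solution equals the pulse throughout the diamond, because their Cauchy
data agree on its base. All measurements there on the family
$\sqrt N(H_0+\lambda w)$ thus have exactly the statistics of coherent states
$\psi_0+\lambda\sqrt N\psi_w$. These have quantum Fisher information
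$4N\|\psi_w\|^2$, which bounds the Fisher information of every measurement
\cite{BCaves}. Apply Eq.~(\ref{vT}) with $\mathcal I=4N\eta\,[1+o(1)]$ and
$\delta J=N\delta j$. For $N\eta\to\infty$ we obtain
\[
\delta J\ge K\sqrt{N/\eta}\;[1-o(1)],
\]
which is the lower bound in Eq.~(\ref{main2}). If $N\eta$ stays bounded,
$\delta J$ is at least a fixed fraction of $N$.

For the upper bound, let $u_i$ be an orthonormal basis of the span of the spaces
$k^{-n}\mathcal E$, $0\le n\le L-2$. Inverting Eq.~(\ref{Lag}) shows that every
allowed pulse can be written as $H=\sum c_{ia}u_iH_a$. Define
\[
\Gamma_{aa'}=4\delta_{\sigma\sigma'}\int_{\mu<1}\bar\zeta_a\zeta_{a'}\,d^2\xi,
\qquad TH=\Gamma^{1/2}\big(\eps^{\nu_a+1}c_{ia}\big).
\]
The matrix $\Gamma$ is positive definite, and it is block diagonal in
$(\sigma,m)$. A diagonal entry of $\Gamma^{-1}$ is the inverse squared distance of
the corresponding monomial from the span of the others. For a faintest beam this
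squared distance is $4\pi$ times the minimum (\ref{jac}). Regarding $T^{-1}$ as a
map into $L^2(dk)\otimes V$, we therefore have
\begin{equation}\label{Tinv}
T^{-1}T^{-1\dagger}=\eta^{-1}[\Pi+o(1)],
\end{equation}
where $\Pi$ now includes the projector onto the span of the $u_i$.

This time take $\chi$ supported inside the unit ball and tending slowly to its
indicator. For the data (\ref{data}) with envelopes $u_i$ and $iu_i$, form the
observables
\[
\hat Y=\int\big(\Phi^\chi\cdot\dot{\hat\Phi}-\dot\Phi^\chi\cdot\hat\Phi\big)\,d^3x .
\]
Integrating $\Lambda$ by parts expresses them through the curvature and its
derivatives in the ball, so they belong to the diamond. If $\psi$ and $\psi'$ are
the wave functions of two sets of data, the connected two-point function of the
corresponding observables is $\langle\psi,\psi'\rangle$. The mean of $\hat Y$ is
$2\,{\rm Im}\langle\psi,\psi_H\rangle$, where $\psi_H$ belongs to the incident
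pulse cut off by some $\chi'$ equal to one on the unit ball.

By Eq.~(\ref{gram}), the matrices of means and of covariances are both governed by
$\Gamma$ in the limit. We may therefore invert the exact real-linear map of means.
This yields a finite vector $\hat B$ of operators, linear in the field, whose mean
is exactly $TH$. Its Hermitian and anti-Hermitian parts have symmetrized
covariance matrix $\tfrac14\mathbb 1+o(1)$, independent of $H$.

Put $M=T^{-1\dagger}J_dT^{-1}$. Measure the symmetrically ordered observable
$\hat B^\dagger M\hat B$, and subtract its vacuum expectation value. The mean of
the result is exactly the radiated angular momentum. The state is Gaussian, so the
terms linear and quadratic in the fluctuations are uncorrelated. The variance is
\begin{equation}
[1+o(1)]\,\|MTH\|^2+O(\|M\|^2)\le\frac{NK^2}{\eta}\,[1+o(1)]+O(\eta^{-2}),
\end{equation}
by Eqs.~(\ref{PiJ}) and (\ref{Tinv}). The last term is negligible when
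$N\eta\to\infty$. This completes the proof of Eq.~(\ref{main2}).

\subsection{Orbital Part, Mass Quadrupoles and GW150914}

The proofs used only that $J_d$ is Hermitian, preserves helicity and does not
annihilate $v_\sigma$. They therefore apply to the orbital part $\mathbf O$ of the
angular momentum, which is $\mathbf J-2\sigma\bm n$ projected onto $V$. One
replaces $K$ by $\max_\sigma\|\bm d\cdot\mathbf O\,v_\sigma\|$.

This number is never zero. The expectation of $O_z$ in $v_\sigma$ equals that of
$-4\sigma(1-s)$, so $O_zv_\sigma\ne0$. The relation $[J_x,O_y]=iO_z$ then forces
$O_yv_\sigma\ne0$. These two vectors are orthogonal, and $\bm d$ may be taken in
the $yz$ plane. For $L=2$ the projection theorem gives $\mathbf O=\mathbf J/3$.

A slowly moving source may be known to radiate only through its mass quadrupole.
An orthonormal basis of such patterns is
$Y_m=2^{-1/2}\sum_\sigma[5\binom4\alpha/4\pi]^{1/2}H_{\sigma m0}$, up to phases of
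the two terms, with $|m|\le2$. By Eq.~(\ref{normal}), $Y_m$ has order $2-|m|$.
The leading terms are orthogonal on the disc, and Eq.~(\ref{gram}) replaces $\eta$
by
\[
\eta_{\pm2}=\tfrac52\eps^2,\qquad\eta_{\pm1}=5\eps^4,\qquad\eta_0=10\eps^6 .
\]
For a component off the line of sight the test pattern is $Y_0$, with
$\|J_dY_0\|=\sqrt3\sin\vartheta$. For $J_z$, the coefficient of $Y_0$ does not
enter the estimator, and the test pattern is $Y_{\pm1}$. The preceding proofs then
give the optimal errors
\begin{equation}\label{quad}
\delta J_d\simeq\hbar\sqrt{\frac{3N}{10}}\,\sin\vartheta\Big(\frac{2r}R\Big)^3
\quad(\sin\vartheta\ne0),\qquad
\delta J_z\simeq\hbar\sqrt{\frac N5}\Big(\frac{2r}R\Big)^2,
\end{equation}
for $N\eta_0\to\infty$ and $N\eta_{\pm1}\to\infty$ respectively. For
interferometers the same test patterns give errors of order $\rho^{-1}(r/D)^2$ and
$\rho^{-1}(r/D)$, and the pentagon attains both orders.

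Setting an error equal to the signal gives the scale at which a measurement starts
to be possible. For GW150914, $r\approx1.3\times10^{25}$ m. A network the size of
the Earth has $2r/D\approx4\times10^{18}$. Even for a pure mass quadrupole it would
need $\rho\sim10^{18}$ for the line-of-sight component, and $\rho\sim10^{37}$ for
the others. For an ideal quantum experiment, Eq.~(\ref{quad}) requires
$R\sim10^{12}$ m for the transverse components. If current quadrupoles are also
allowed, Eq.~(\ref{main2}) requires $R\sim2rN^{-1/10}\approx4\times10^{17}$ m, or
about forty light years.

\section{Conclusions}

The angular momentum radiated in any finite set of multipoles can be recovered
exactly by interferometers with fixed arms. We have found the least number of
instruments needed, the best possible precision, and a network that achieves it.
We have also found the best precision that quantum mechanics permits in a bounded
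region of spacetime. Both laws come from two exact beams that carry angular
momentum through most of the sky but are suppressed to order $2L$ at the observer.

This answers the questions about fixed arms and nonparaxial waves left open in
Ref.~\cite{BRKM}. It also shows that a modest change to an existing detector
cannot give a model-independent measurement for a source like GW150914. The lower
bounds remain valid for any larger class of sources, and ignorance of the source
position can only increase the error. Practical determinations must therefore rely
on dynamical information about the source.

Our results concern the linearized field on a flat background. Lensing,
cosmological expansion, nonlinear memory and the second-order change of the
source's stationary field are not included, and the numbers for GW150914 should be
read with this in mind. How much these effects add to the information available to
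one observer remains to be worked out.

\end{document}
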